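\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\ex}{\mathsf{ex}}

\title{A short proof of constant-factor approximability\\
for asymmetric TSP on nearly-embeddable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Asymmetric Traveling Salesman Problem (ATSP) asks for a cheapest closed
walk through all vertices of a digraph. Marx, Salmasi and Sidiropoulos proved
that on graphs with $a$ apices, $k$ vortices of width $p$, and an underlying
surface of Euler genus $g$, it has an $O(a(g+k+1)+p^2)$-approximation running
in time $n^{O((a+p)(g+k+1)^4)}$.

We give a short proof, which yields ratio $183$ in time
$n^{O(a+p(g+k+1)^3)}$. One greedy pass and two minimum-cost flows connect the
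rest of the graph to the apices and vortices, without using their structure.
An exchange argument shows that an optimal walk through the apices and
vortices has small treewidth, so a generic dynamic program finds one.
\end{abstract}

\section{Introduction}

The input to ATSP is a strongly connected digraph with nonnegative arc costs.
A solution is a closed walk that passes through all vertices, and we want one
that is as cheap as possible.

Asadpour \emph{et al.}~\cite{AGMOS} showed how to complete a thin spanning
tree into a cheap solution. Oveis Gharan and Saberi \cite{OS} constructed thin
trees on orientable surfaces, and Erickson and Sidiropoulos \cite{ES}
constructed thin forests on all surfaces. Marx, Salmasi and Sidiropoulos
\cite[Theorem 1.1]{MSS} then allowed apices and vortices. For
$(a,g,k,p)$-nearly embeddable digraphs they obtained ratio $O(a(g+k+1)+p^2)$
in time $n^{O((a+p)(g+k+1)^4)}$. Their proof builds thin subgraphs for a
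sequence of increasingly general graph classes. It also analyzes a dynamic
program by uncrossing an optimal walk and classifying its pieces by homotopy.

Svensson, Tarnawski and V\'egh \cite{STV} later found a constant-factor
approximation for all digraphs. It was simplified by Traub and Vygen \cite{TV}
and improved further in \cite{Vyg,HY}. These results imply the theorem of
\cite{MSS}, with better bounds than ours. The route of \cite{TV,Vyg} passes
through strongly laminar dual solutions, a recursive reduction to vertebrate
pairs, a subtour cover theorem, and Svensson's algorithm with its restarts and
potential function. Another route is the recently announced constructive proof
of the strong thin tree conjecture \cite{OAI}.

\subsection{Our contribution}

We give a direct proof that needs none of this machinery. As in \cite{MSS},
the near-embedding is part of the input.

\begin{theorem}\label{thm:main}
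For all $a,g,k\ge0$ and $p\ge1$, ATSP on $n$-vertex $(a,g,k,p)$-nearly
embeddable digraphs has a $183$-approximation algorithm that runs in time
$n^{O(a+p(g+k+1)^3)}$.
\end{theorem}

This contains \cite[Theorem 1.1]{MSS} for all values of the parameters. We do
not revisit the separate hardness result of that paper. Beyond textbook facts
about linear programs, flows and embedded graphs, we use one outside result:
the grid-minor theorem for surfaces (Theorem \ref{thm:grid}). The thin forest
is constructed from scratch.

\subsection{Overview of the algorithm}

Call the apices and the vortex vertices \emph{terminals}. We keep the plan of
\cite{MSS}, which is to traverse the terminals optimally and to reach the
other vertices by rounding the Held-Karp LP. Here the rounding does not need
to know the traversal.

\begin{description}
\item[Step 1: Growing a thin forest.]
We delete the terminals and merge clusters along long paths of the dual graph,
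as in \cite{OS,ES}. We add one rule: a cluster with little LP weight to the
other active clusters is \emph{retired}. It must then send much weight to
terminals and to clusters retired earlier. This rule takes the place of the
tiny-cut decomposition and the peeling of components in \cite{MSS}.

\item[Step 2: Rounding the forest into walks.]
An integral circulation selects an exit arc for each retired cluster. It uses
one auxiliary vertex per cluster, a device of Svensson \cite{Sve}. The selected
arcs need not be thin, because the circulation already balances them up to one
unit inside each cluster. This is why apices and vortices need no analysis here.

\item[Step 3: Traversing the terminals.]
In a suitable optimal walk, deleting any undirected cycle disconnects the
terminals. Together with Euler's formula this excludes a large grid minor,
even after a fixed path through the terminals is added. Bounding the width of
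an optimum together with a known graph on the terminals is an idea from
\cite{KM,MPP}. Dynamic programming for a solution of small treewidth in an
arbitrary digraph appears in \cite{FM}.
\end{description}

\subsection{Organization}

Sections \ref{sec:notation} and \ref{sec:LP} fix notation and recall standard
facts. Section \ref{sec:approx} derives Theorem \ref{thm:main} from two lemmas.
The first is proved in Sections \ref{sec:forest} and \ref{sec:round}, and the
second in Sections \ref{sec:structure} and \ref{sec:dp}.

\section{Notation}\label{sec:notation}

\textbf{Graphs.}
The input is $G=(V,E)$, with $n\ge2$ vertices and rational costs $c\ge0$.
Running times omit factors polynomial in the bit length of $c$. Unless stated
otherwise, paths, cycles, components, embeddings and treewidth refer to the
underlying undirected multigraph. For $S\subseteq V$, let $\delta^+(S)$ and
$\delta^-(S)$ be the sets of arcs leaving and entering $S$, and let $\delta(S)$
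be their union.

\smallskip\noindent\textbf{Asymmetric TSP.}
We identify a multiset of arcs with its vector of multiplicities. For
$f\in\mathbb{R}_{\ge0}^E$ let $c(f)=\sum_e c(e)f(e)$, and let
$\ex_f(S)=f(\delta^-(S))-f(\delta^+(S))$ be the \emph{excess} of $S$. If all
excesses vanish then $f$ is a \emph{circulation}. An integral circulation is
called \emph{Eulerian}. A \emph{tour of} $U\subseteq V$ is an Eulerian multiset
$W$ such that $U$ lies in one component of $(V,W)$. An Euler tour of that
component is a closed walk through $U$. Let $\OPT$ be the least cost of a tour
of $V$.

\smallskip\noindent\textbf{Nearly-embeddable graphs.}
We use the standard definition \cite[Chapter 12]{Die}. The digraph $G$ is
\emph{$(a,g,k,p)$-nearly embeddable} if there is a set $A$ of at most $a$
\emph{apices} such that $G-A=G_0\cup H_1\cup\dots\cup H_k$, where:
\begin{itemize}
\item $G_0$ is drawn on a surface of Euler genus at most $g$. There are
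disjoint closed disks $\Delta_1,\dots,\Delta_k$ that meet the drawing only in
vertices on their boundaries.
\item The \emph{vortices} $H_i$ are disjoint, and $V(H_i)\cap V(G_0)$ is the
set of vertices on $\partial\Delta_i$.
\item $H_i$ has a path decomposition $(B_v)$ of width at most $p$, indexed by
these vertices in their order along $\partial\Delta_i$, with $v\in B_v$.
\end{itemize}
Empty vortices are discarded.

\begin{theorem}[Demaine, Fomin, Hajiaghayi and Thilikos \cite{DFHT}]
\label{thm:grid}
A graph of Euler genus at most $g$ with no $r\times r$ grid minor has
treewidth $O((g+1)r)$, where the implied constant is absolute.
\end{theorem}

\section{The Held-Karp LP and flows}\label{sec:LP}

The Held-Karp LP minimizes $c(x)$ over all circulations $x$ such that
\[
x(\delta^+(S))\ge1\qquad\text{for all }\emptyset\ne S\subsetneq V .
\]
We compute an optimal solution $x$ in polynomial time and fix it. It satisfies
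$c(x)\le\OPT$ and $x(\delta(S))=2x(\delta^+(S))$ for all $S$. We use two
standard facts about flows \cite{Sch}.
\begin{description}
\item[(F1)] A feasible minimum-cost flow problem with nonnegative costs and
integral demands and bounds has an integral optimum, computable in polynomial
time.
\item[(F2)] If $f,u\in\mathbb{R}_{\ge0}^E$ and $\ex_f(S)\le u(\delta^+(S))$ for
all $S\subseteq V$, then $f+q$ is a circulation for some $0\le q\le u$.
\end{description}

\section{The approximation algorithm}\label{sec:approx}

The first lemma, proved in Section \ref{sec:round}, assumes nothing about the
size of $U$ or the arcs at $U$.

\begin{lemma}\label{lem:round}
Given $U\subseteq V$ and an embedding of $G-U$ in a surface of Euler genus at
most $g$, we can find in polynomial time a set $U'\subseteq V\setminus U$ with
$|U'|\le g+1$, and an Eulerian multiset $F$ with $c(F)\le182\,c(x)$, such that
every component of $(V,F)$ meets $U\cup U'$.
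\end{lemma}

The second lemma is proved in Section \ref{sec:dp}.

\begin{lemma}\label{lem:tour}
In an $(a,g,k,p)$-nearly embeddable digraph, a cheapest tour of the set of all
apices and vortex vertices can be found in time $n^{O(a+p(g+k+1)^3)}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $U$ consist of the apices and the vortex vertices. Since
$G-U\subseteq G_0$, Lemma \ref{lem:round} gives $U'$ and $F$. Declare the
vertices of $U'$ to be apices too, so that there are at most $a+g+1$ apices.
Lemma \ref{lem:tour} gives a tour $W$ of $U\cup U'$ with $c(W)\le\OPT$, within
the stated time. Then $F+W$ is a tour of $V$ of cost at most $183\,\OPT$.
\end{proof}

\section{A thin forest outside the terminals}\label{sec:forest}

In this section and the next, $U$ is as in Lemma \ref{lem:round}, and arcs with
$x(e)=0$ are discarded.

\begin{lemma}\label{lem:forest}
We can find in polynomial time a spanning forest $T$ of $G-U$, with components
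$K_1,\dots,K_m$, and an index $r\ge m-g-1$, such that:
\begin{description}
\item[(1)] For each $i\le r$, the set $O_i$ of arcs from $K_i$ to
$U\cup K_1\cup\dots\cup K_{i-1}$ has $x(O_i)\ge1/2$.
\item[(2)] $c(T)\le36\,c(x)$.
\item[(3)] $|T\cap\delta(S)|\le36\,x(\delta(S))$ for all $S\subseteq V$.
\end{description}
\end{lemma}

Let $J$ and $D$ be multigraphs with the same edge set. Call $D$ a \emph{dual}
of $J$ if, over $\mathbb{F}_2$, the cut space of $J$ is a subspace of
codimension at most $g$ in the cycle space of $D$. The geometric dual of a
cellular embedding in our surface qualifies: facial walks cross each cut an
even number of times, and Euler's formula gives the codimension.

The property survives contracting edges in $J$ and deleting them in $D$, since
both spaces are restricted to the vectors that vanish on these edges. It also
survives deleting edges in $J$ and contracting them in $D$, since both spaces
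are projected onto the other edges. In particular we can compute a dual of
$G-U$, by extending its drawing to a cellular one and then deleting what was
added.

A \emph{thread} of $D$ is a path, possibly closed, whose internal vertices have
degree two in $D$.

\begin{lemma}\label{lem:threads}
Let $J$ be loopless with $j>g$ vertices, and let $D$ be a dual of $J$. Then the
edges can be partitioned into at most $6j$ threads of $D$, and the edges of any
thread are parallel in $J$.
\end{lemma}

\begin{proof}
Every edge lies in a cut of $J$, hence on a cycle of $D$. So $D$ has no vertex
of degree one. Ignore isolated vertices. A component of $D$ that is a cycle is
one thread. In any other component, suppressing the vertices of degree two
leaves some number $s$ of edges, each representing a thread, and at most $2s/3$
vertices. The cycle space of that component thus has dimension at least $s/3$.
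The total dimension is at most $j-1+g\le2j$, so there are at most $6j$ threads.

Two edges of a thread lie in the same cycles of $D$, hence in the same cuts of
$J$. The cuts around single vertices show that they have the same ends.
\end{proof}

\subsection{The algorithm}

We maintain a loopless graph $J$ and a dual $D$ of it. The vertices of $J$ are
disjoint subsets of $V\setminus U$, called \emph{active clusters}. Its edges
are all the arcs between different active clusters. Initially $J=G-U$ and
$T=\emptyset$. While $J$ has $j>g+1$ vertices, we perform one of two steps.

\begin{description}
\item[Retire.]
If some active cluster has outgoing $x$-weight at most $1/2$ in $J$, append it
to the list $K_1,K_2,\dots$. Delete it from $J$ and contract its incident edges
in $D$.

\item[Merge.]
Otherwise $J$ has total weight more than $j/2$, so Lemma \ref{lem:threads}
gives a thread $R$ with $x(R)\ge1/12$. View $R$ as a segment in which each edge
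$e$ has length $x(e)$. Among the edges whose interior meets the middle third of
$R$, add one of least cost to $T$, and \emph{mark} an interior point of it in
that third. Contract $R$ in $J$, which merges two clusters, and delete $R$ in
$D$. Then delete the resulting loops of $J$ and contract them in $D$.
\end{description}

At the end let $r$ be the number of retired clusters, and list the at most
$g+1$ active ones last.

\subsection{Analysis}

\begin{proof}[Proof of Lemma \ref{lem:forest}]
There are at most $n$ steps, and the clusters are always the components of $T$.
A cluster $K_i$ that retires has $x(\delta^+(K_i))\ge1$. At most $1/2$ of this
weight goes to active clusters, and the rest lies on $O_i$. This proves (1).

In a merge, the candidate edges have total length at least $1/36$. The cheapest
one therefore costs at most $36\sum_{e\in R}c(e)x(e)$. Different merges use
disjoint sets of edges, so (2) follows.

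For (3), the arcs of $\delta(S)$ in $G-U$ form a cut of the initial $J$, hence
an edge-disjoint union of cycles of the initial $D$. A cycle with $s\ge1$ marks
is divided by them into $s$ curves. It suffices to show that each such curve
$\gamma$ has length at least $1/36$.

Consider the first merge whose thread $R$ contains an edge used, wholly or
partly, by $\gamma$. It exists because the ends of $\gamma$ are marks. Until
then no edge of $\gamma$ has been deleted from $D$, although some unmarked ones
may have been contracted. So $\gamma$ is still a curve between the same marks,
and it runs over no part of an edge twice. Follow $\gamma$ along $R$ as far as
possible in both directions. The internal vertices of $R$ have degree two, so
we can stop only at an end of $R$ or at the unique mark on $R$. Any two of these
three points of the segment $R$ are at least $x(R)/3\ge1/36$ apart.
\end{proof}

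\section{Rounding the forest into walks}\label{sec:round}

\begin{proof}[Proof of Lemma \ref{lem:round}]
Apply Lemma \ref{lem:forest}, and let $U'$ contain one vertex of each $K_i$
with $i>r$.

For each $i\le r$ add a new vertex $h_i$. For each $e=(v,w)\in O_i$ add an arc
$(v,h_i)$ of cost $0$ and an arc $(h_i,w)$ of cost $c(e)$. Starting from the
circulation $2x$, divert $x(e)/x(O_i)\le2x(e)$ units from $e$ to these two
arcs. The result is a circulation of cost $2c(x)$ that sends exactly one unit
through each $h_i$. By (F1) we can find an integral circulation with the same
property and no greater cost. (To impose the property, split $h_i$ into an arc
with lower and upper bound $1$.)

This circulation enters $h_i$ from some $v_i'\in K_i$, and leaves along the
arc created for some $e_i=(v_i,w_i)\in O_i$. Replace these two arcs by $e_i$.
We obtain a multiset $f$ of arcs of $G$ that contains $e_1,\dots,e_r$ and has
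$c(f)\le2c(x)$. The $i$-th replacement adds $1$ to the excess of $v_i'$ and
subtracts $1$ from that of $v_i$. It affects $\ex_f(S)$ only if $S$ separates
these two vertices, and then $T$ has an arc of $\delta(S)$ inside $K_i$. Hence
$\ex_f(S)\le|T\cap\delta(S)|$, and for all $S\subseteq V$,
\[
\ex_{f+T}(S)\le2|T\cap\delta(S)|\le72\,x(\delta(S))=144\,x(\delta^+(S)).
\]
By (F2), $f+T+q$ is a circulation for some $0\le q\le144x$. Drop the upper
bounds on $q$ and apply (F1). This gives an Eulerian multiset $F\ge f+T$ with
\[
c(F)\le(2+36+144)\,c(x)=182\,c(x).
\]
Each $K_i$ is connected in $F$. For $i\le r$ the arc $e_i$ joins it to $U$ or
to an earlier cluster, so by induction it is connected to $U$. The other
clusters meet $U'$.
\end{proof}

\section{The structure of an optimal tour of the terminals}
\label{sec:structure}

From now on $U$ is the set of apices and vortex vertices, which we call
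terminals. We assume $|U|\ge2$, as otherwise the empty tour is optimal.

\subsection{Preprocessing}

We make two changes that keep $n$ and the four parameters.

First, we put every vortex vertex on the boundary of its disk. If $u\in B_v$ is
not yet there, draw it right after $v$ as an isolated vertex of $G_0$, and set
$B_u=B_v$.

Second, similarly to \cite{MSS}, we replace the arcs at each apex by arcs to
and from all other terminals, with costs equal to the directed distances in
$G$. Distances between terminals do not change, so a cheapest tour of $U$ in
the new digraph yields one in the old. Now \emph{every arc with a non-terminal
end belongs to $G_0$.}

Let $P_i$ be a path of new undirected edges through $V(H_i)$, in the order of
the bags, drawn along $\partial\Delta_i$. Let $P$ be a path of new edges on $U$
that runs through $P_1,\dots,P_k$ and then through the apices. The edges of $P$
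serve only for bookkeeping and cannot be used in tours.

\subsection{Bounding the treewidth}

Order the tours of $U$ by cost, then by number of arcs, then lexicographically
by multiplicities. Let $W$ be the first one, viewed as a multigraph without
isolated vertices. By minimality $W$ is connected. It has at most $n^2$ arcs:
its Euler tour splits into $|U|$ walks at one chosen visit to each terminal,
and by minimality none of these walks repeats a vertex.

\begin{lemma}\label{lem:exchange}
Let $C$ be a cycle of length at least three in $W$, not necessarily directed.
Then the terminals do not all lie in one component of $W-E(C)$.
\end{lemma}

\begin{proof}
Traverse $C$, and let $\chi$ be $+1$ on its forward arcs, $-1$ on its backward
arcs, and $0$ elsewhere. Both $W+\chi$ and $W-\chi$ are Eulerian multisets
containing $W-E(C)$. If the lemma failed, both would be tours of $U$. Our order
compares linear functions lexicographically and $\chi\ne0$, so one of them
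would precede $W$.
\end{proof}

Let $\Gamma=(W\cap G_0)\cup P_1\cup\dots\cup P_k$. This graph is drawn on the
surface and has vertex set $V(W)\setminus A$. Put $t=2(g+k+1)$.

\begin{lemma}\label{lem:euler}
There are no pairwise disjoint connected vertex sets $X,Y,Q_1,\dots,Q_t$ in
$\Gamma$ such that every $Q_i$ contains a terminal and has neighbors in both
$X$ and $Y$.
\end{lemma}

\begin{proof}
Suppose there are. Draw a new vertex inside each $\Delta_j$ and join it to all
of $V(H_j)$. Contract each of the given sets. For each $Q_i$ keep one edge to
$X$, one to $Y$, and one to a new vertex. We obtain a simple bipartite graph on
the surface with $t+k+2$ vertices and $3t$ edges. Euler's formula gives
$3t\le2(t+k+2)-4+2g$, that is, $t\le2(g+k)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:nogrid}
$\Gamma$ has no $6\times2t^2$ grid minor.
\end{lemma}

\begin{proof}
Suppose it has one. We identify a part of the grid with the union of its branch
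sets. Cut the four middle rows into $t$ blocks of size $4\times2t$. By Lemma
\ref{lem:euler}, applied with the first and last rows as $X$ and $Y$, some
block contains no terminal. All edges of $\Gamma$ inside this block belong to
$W$.

Now let $X$ and $Y$ be the first and last rows of this block, and cut its two
middle rows into $2\times2$ squares $Q_1,\dots,Q_t$. Each $W[Q_i]$ contains a
cycle $C_i$ of length at least four. Since $t\ge2$, the set
\[
M_i=X\cup Y\cup\bigcup_{j\ne i}Q_j
\]
is connected in $W-E(C_i)$. By Lemma \ref{lem:exchange}, some component of
$W-E(C_i)$ contains a terminal and is disjoint from $M_i$. That component meets
$C_i$, because $W$ is connected. Let $N_i$ be a path in it, with fewest edges,
from $V(C_i)$ to a terminal. Every edge of $N_i$ has a non-terminal end, so
$N_i\subseteq\Gamma$.

For $j\ne i$, the path $N_j$ starts in $Q_j\subseteq M_i$ and avoids
$Q_i\subseteq M_j$. It therefore lies in the component of $W-E(C_i)$ that
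contains $M_i$, and so it is disjoint from $N_i$. Thus $X$, $Y$ and the sets
$Q_i\cup V(N_i)$ contradict Lemma \ref{lem:euler}.
\end{proof}

\begin{lemma}\label{lem:tw}
$W\cup P$ has treewidth $O(a+p(g+k+1)^3)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:nogrid} and Theorem \ref{thm:grid}, $\Gamma$ has a tree
decomposition of width $O((g+1)t^2)$. We add the vortices in the usual way
(cf.~\cite{Gro}): in every bag, replace each vortex vertex $v$ by $B_v$. For
$u\in V(H_i)$, the set $\{v:u\in B_v\}$ is a subpath of $P_i\subseteq\Gamma$,
so the new bags containing $u$ still form a subtree. The new bags cover the
edges of $\Gamma$ and of the vortices. Finally, add the apices and the first
vertex of each $P_i$ to all bags. This covers the remaining edges of $W\cup P$.
\end{proof}

\section{The dynamic program for traversing the terminals}\label{sec:dp}

Let $w\ge1$ be the bound from Lemma \ref{lem:tw}, and let $\rho$ be the first
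vertex of $P$. The algorithm knows $P$ and $w$, but not $W$ or its tree
decomposition. It makes no further use of the surface.

\subsection{The table}

A \emph{state} is a tuple $(X,b,\Pi,Y)$, where $X$ is a set of at most $w+2$
vertices, $b:X\to\{-n^2,\dots,n^2\}$, $\Pi$ is a partition of $X$, and $Y$ is
the vertex set of a union of at most $w+2$ subpaths of $P$. There are
$n^{O(w)}$ states. A multiset $F$ of arcs is \emph{compatible} with the state
if:
\begin{description}
\item[(T1)] The excess of $F$ equals $b$ on $X$ and is zero at all other
vertices.
\item[(T2)] Any two vertices in one class of $\Pi$ are connected in $(V,F)$.
\item[(T3)] Every vertex of $Y$ is connected in $(V,F)$ to a vertex of $X$.
\end{description}
The multisets compatible with the \emph{final state}
$(\{\rho\},0,\{\{\rho\}\},U)$ are exactly the tours of $U$.

For each state, the table stores a cheapest compatible multiset among those
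generated so far, if there is one. We first generate all multisets with at most
one arc. Then we run $n^2+n$ rounds. Each round generates $F_1+F_2$ for all
$F_1,F_2$ stored at its start. We output the entry of the final state.
Multiplicities at most double in a round, so they have polynomially many bits,
and the running time is $n^{O(w)}$.

\subsection{Analysis}

\begin{proof}[Proof of Lemma \ref{lem:tour}]
We show that the final state receives an entry of cost at most $c(W)$. Treat
the copies of an arc in $W$ as distinct edges. For a set $Z$ of edges of
$W\cup P$, let $X_Z$ consist of $\rho$ and all vertices incident both with an
edge in $Z$ and with an edge of $W\cup P$ outside $Z$.

Take a rooted tree decomposition of $W\cup P$ of width at most $w$, and assign
each edge to a node whose bag contains its ends. Working upwards, at each node
unite the edges assigned to it and the sets built at its children, one at a
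time. This builds $E(W\cup P)$ from single edges by fewer than $n^2+n$ disjoint
unions. For every set $Z$ that occurs, $X_Z\setminus\{\rho\}$ lies in a bag, so
$|X_Z|\le w+2$.

For such a set $Z$ let $\sigma_Z=(X_Z,b,\Pi,Y)$, where $b$ and $\Pi$ record the
excesses and the components of $W\cap Z$ on $X_Z$, and $Y$ is the set of ends
of the edges in $P\cap Z$. Each maximal subpath of $P\cap Z$ starts in $X_Z$,
so $\sigma_Z$ is a state. Moreover,
\begin{equation}\label{eq:reach}
\text{every end of an edge of $Z$ is connected in $W\cap Z$ to $X_Z$.}
\end{equation}
Indeed, follow a path in $W$ from that vertex to $\rho$, stopping before the
first edge outside $Z$. Since $W$ is Eulerian, the excess of $W\cap Z$ vanishes
outside $X_Z$. Thus $W\cap Z$ is compatible with $\sigma_Z$.

Consider one of the unions $Z=Z_1\cup Z_2$, and let $F_i$ be compatible with
$\sigma_{Z_i}$ for $i=1,2$. We claim that $F_1+F_2$ is compatible with
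$\sigma_Z$. Condition (T1) holds because $F_i$ and $W\cap Z_i$ have the same
excess at every vertex. Let $X^*=X_{Z_1}\cup X_{Z_2}$, which contains $X_Z$.
A path in $W\cap Z$ between vertices of $X^*$ splits into subpaths, each lying
in one $Z_i$ and having both ends in $X_{Z_i}$. By (T2) for $F_1$ and $F_2$,
its ends are also connected in $F_1+F_2$. This gives (T2). Together with
\eqref{eq:reach}, it also shows that $F_1+F_2$ connects every vertex of $X^*$
to $X_Z$. Every end of an edge in $P\cap Z$ is connected to $X^*$ in $F_1$ or
in $F_2$, so (T3) follows.

By induction on $h$, if $Z$ is a single edge or is formed by one of the first
$h$ unions, then after $h$ rounds the state $\sigma_Z$ has an entry of cost at
most $c(W\cap Z)$. For $Z=E(W\cup P)$, the state $\sigma_Z$ is the final state.
\end{proof}

\end{document}
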